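\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\inm}{in}

\title{Linear reconfiguration of colorings at the \\ maximum average degree threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two $k$-colorings of a graph $G$ are adjacent in the reconfiguration graph $R_k(G)$ when they disagree on a single vertex. Let $k \geq 4$. We prove that if $G$ has $n$ vertices and maximum average degree at most $k-1$, then every component of $R_k(G)$ has diameter $O_k(n)$. The same holds for list colorings. This removes both the polylogarithmic factor and the gap $\epsilon$ from a theorem of Feghali. The result is best possible: the diameter can be quadratic when $k=3$, or when the maximum average degree is allowed to be $k-1+\epsilon$.
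\end{abstract}

\section{Introduction}

A \emph{$k$-list-assignment} $L$ of a graph $G$ gives each vertex $v$ a set $L(v)$ of $k$ colors. An \emph{$L$-coloring} is a proper coloring in which every vertex takes a color from its list. The reconfiguration graph $R_L(G)$ is the graph on the $L$-colorings of $G$ in which two colorings are adjacent when they disagree on exactly one vertex. We write $R_k(G)$ if every list is $\{1,\dots,k\}$.

The maximum average degree $\mad(G)$ is the largest average degree of a non-empty subgraph of $G$, and $G$ is \emph{$t$-degenerate} if each such subgraph has minimum degree at most $t$. Much of the work on $R_k(G)$ is motivated by a conjecture of Cereceda \cite{cereceda}.

\begin{conjecture}\label{conj}
If $G$ is a $t$-degenerate graph on $n$ vertices and $k \geq t+2$, then $R_k(G)$ has diameter $O(n^2)$.
\end{conjecture}

Bousquet and Heinrich \cite{BH} proved the bound $O_t(n^{t+1})$. More is known under the stronger assumption that $\mad(G) \leq d-\epsilon$ for an integer $d \leq k-1$ and a fixed $\epsilon>0$. Here Bousquet and Perarnau \cite{BP} obtained a polynomial bound, Feghali \cite{feghali} improved it to $O(n(\log n)^{d-1})$, and Zheng and Lu \cite{ZL} recently lowered the exponent to $\lfloor (d-1)/(k-d)\rfloor$. All three bounds depend on $\epsilon$. Cambie, Cames van Batenburg and Cranston \cite{CCC} conjectured that $R_L(G)$ has linear diameter whenever $\mad(G) \leq k-2$; see Cranston \cite{cranston} and Cranston, Wang and Yu \cite{CWY} for cases with $\mad(G)<3.75$.

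In this note we prove a linear bound that needs no $\epsilon$.

\begin{theorem}\label{main}
For every $k \geq 4$ there is a constant $C_k$ with the following property. If $G$ is a graph with $n$ vertices and $\mad(G) \leq k-1$, and $L$ is a $k$-list-assignment of $G$, then every component of $R_L(G)$ has diameter at most $C_k n$. If moreover $G$ has no $(k-1)$-regular subgraph, in particular if $\mad(G)<k-1$, then $R_L(G)$ is connected.
\end{theorem}

One has to speak of components, since $R_k(K_k)$ has no edges. Neither hypothesis can be relaxed. For $k=3$, paths have quadratic diameter \cite{BJLPP}, and Proposition \ref{sharp} gives components of quadratic diameter with $\mad(G) \leq k-1+\epsilon$ for every $k \geq 4$ and $\epsilon>0$. We make no attempt to optimize $C_k$.

Theorem \ref{main} has several consequences. For $t \geq 2$, it confirms Conjecture~\ref{conj}, with the bound $O_k(n)$, for all $t$-degenerate graphs of maximum average degree at most $t+1$. It gives linear diameter, also for lists, for planar graphs with $7$ colors, triangle-free planar graphs with $5$ colors and planar graphs of girth at least $6$ with $4$ colors. Dvo\v{r}\'ak and Feghali \cite{DF} needed $10$ and $7$ colors in the first two cases. Bartier et al.\ \cite{bartier} needed $5$ in the third, and suggested that $4$ might suffice. The theorem also implies the conjecture from \cite{CCC}. Finally, it extends from maximum degree to maximum average degree the linear bound of Bousquet, Feuilloley, Heinrich and Rabie \cite{BFHR} for non-frozen $(\Delta+1)$-colorings.

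\section{The proof}

Fix $k \geq 4$, put $d=k-1$, and let $G$ and $L$ be as in Theorem \ref{main}. All colorings are $L$-colorings, and $H$ always denotes an induced subgraph of $G$. The \emph{slack} of a vertex $v$ of $H$ is $s(v)=d-\deg_H(v)$. Our hypothesis says that
\[
\sigma(H):=\sum_{v \in V(H)} s(v)=d|V(H)|-2|E(H)| \geq 0.
\]
A \emph{step} changes the color of one vertex and keeps the coloring proper. A sequence of steps on $H$ \emph{extends} a sequence on $H-X$ if the latter is obtained by omitting the steps at vertices of $X$.

We delete the vertices of $G$ in a suitable order and then put them back, extending a sequence as we go. By a well-known argument \cite{BP, bartier, cranston}, a vertex of slack $s \geq 1$ needs about one step for every $s$ steps at its neighbors. We first give a randomized version of this argument, which saves a constant fraction of the steps in certain configurations. Large $d$-regular pieces are treated separately, by spreading recolorable vertices through them; this idea comes from \cite{BFHR}, see also \cite{CCCHK}. We then choose the order by a weighted greedy procedure and show that the savings cannot be avoided.

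\begin{definition}
Let $v$ be a vertex of $H$ of slack $s \geq 1$, and consider a sequence on $H-v$. Its steps at neighbors of $v$ are the \emph{requests} for $v$. Let $S_i$ be the set of colors of $L(v)$ that appear on $N(v)$ neither just before nor just after the $i$th request, so that $|S_i| \geq s$. The $i$th request is \emph{cheap} if $|S_i|>s$, or if $i>1$ and $S_i=S_{i-1}$.
\end{definition}

For example, a request is cheap if its old or its new color lies outside $L(v)$ or is held by another neighbor of $v$. It is also cheap if its new color $b$ is the old color of the previous request. Indeed, if the first example does not apply, then $S_{i-1}$ and $S_i$ are both obtained by removing $b$ from the set of colors available to $v$ between the two requests.

Put $p=1/(4k^2)$.

\begin{lemma}\label{extend}
Let $\alpha$ and $\beta$ be colorings of $H$, and let $v$ have slack $s \geq 1$. Consider a sequence on $H-v$ from $\alpha$ to $\beta$ with $t$ requests, $q$ of them cheap. It has a random extension to $H$, from $\alpha$ to $\beta$, in which the expected number of steps at $v$ is at most $2+(t-q/k)/s$. Moreover, each step of the given sequence has the following properties.
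\begin{itemize}
\item[(a)] If it is not a request, then each color of $L(v)$ absent from $N(v)$ at this step is the color of $v$ at this step with probability at least $p$.
\item[(b)] If it is a request with new color $b$ and is not cheap, then with probability at least $p$ it is immediately preceded by a step in which $v$ leaves color $b$.
\item[(c)] If it is not a request, or if $s \geq 2$, then $v$ avoids any one prescribed color at this step with probability at least $p$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0 \leq i \leq t$, let $F_i$ be the set of colors of $L(v)$ absent from $N(v)$ after exactly $i$ requests. Then $|F_i| \geq s+1$, and $S_i=F_{i-1} \cap F_i$ misses at most one color of $F_{i-1}$ and at most one of $F_i$. Let $\pi_i$ be the uniform distribution on $S_i$.

We define a distribution $\mu_i$ on $F_i$. If $0<i<t$ and $S_i \neq S_{i+1}$, let $\mu_i=(\pi_i+\pi_{i+1})/2$. In this case $S_i \cup S_{i+1}=F_i$, and $\pi_i$ and $\pi_{i+1}$ are at total variation distance $1/\max(|S_i|,|S_{i+1}|)$. Otherwise, let $\mu_i$ be the mixture of the uniform distribution on $F_i$, with weight $1/(4k)$, and whichever of $\pi_i,\pi_{i+1}$ is defined. (If $t=0$, let $\mu_0$ be uniform.) In all cases $\mu_i$ gives each color of $F_i$ probability at least $p$. Furthermore, $\pi_i$ is within distance $1/(2|S_i|)$ of both $\mu_{i-1}$ and $\mu_i$, and within distance $1/(4k)$ of $\mu_{i-1}$ if $S_i=S_{i-1}$.

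Take a Markov chain $a_0,b_1,a_1,\dots,b_t,a_t$ in which $a_i$ has law $\mu_i$, $b_i$ has law $\pi_i$, and consecutive terms are optimally coupled. Give $v$ color $a_0$ at the very beginning, $b_i$ just before the $i$th request, $a_i$ just after it, and $\beta(v)$ at the very end, omitting steps that change nothing. All colorings are proper, and (a)--(c) hold; for (b), note that $b \in F_{i-1} \setminus S_i$. The expected number of steps attached to a request is at most $1/s$. For a cheap request it is at most
\[
\max\Big\{\frac1{s+1},\ \frac1{2s}+\frac1{4k}\Big\} \leq \frac{1-1/k}{s}. \qedhere
\]
\end{proof}

We turn to the $d$-regular pieces.

\begin{definition}
A vertex is \emph{free} in a coloring if it can be recolored. A \emph{ball} of $H$ with center $c$ is the set of vertices at distance at most $2$ from $c$, provided that they all have degree $d$ in $H$. A ball is \emph{warm} if it contains a free vertex. A \emph{region} is a union of balls that induces a connected subgraph.
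\end{definition}

If a vertex of degree at most $d$ is not free, then it has degree $d$ and each color of its list appears exactly once on its closed neighborhood. It therefore becomes free when any neighbor is recolored. We use the following result of Cambie, Cames van Batenburg, Cranston, van den Heuvel and Kang \cite[Main Theorem]{CCCHK}, and only for graphs of bounded size.

\begin{theorem}\label{unfrozen}
Let $F$ be a connected graph of maximum degree at least $3$, with lists satisfying $|L'(v)| \geq \deg_F(v)+1$ for every $v$. Any two $L'$-colorings of $F$ that each have a free vertex are joined by a sequence of steps.
\end{theorem}

\begin{lemma}\label{ball}
Let $B$ be a ball of $H$ with center $c$ that is warm in a coloring $\varphi$. Let $\Psi$ be the set of colorings that agree with $\varphi$ outside $B$ and in which $B$ is warm.
\begin{itemize}
\item[(a)] Every $\psi \in \Psi$ can be reached from $\varphi$ by $O_k(1)$ steps in $B$.
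\item[(b)] If $u \notin B$ has a neighbor in $B$ and $b$ is a color, then some $\psi \in \Psi$ has a free vertex in $N[c]$ and does not use $b$ on $N(u) \cap B$.
\end{itemize}
\end{lemma}

\begin{proof}
Remove from the list of each $v \in B$ the colors of its neighbors outside $B$. At least $\deg_{H[B]}(v)+1$ colors remain, so (a) follows from Theorem \ref{unfrozen} and the bound $|B| \leq d^2+1$.

For (b), also remove $b$ from the lists of the neighbors of $u$, none of which lies in $N[c]$. We can still color $B$ greedily in order of decreasing distance from $c$. Call the result $\psi$, and suppose that no vertex of $N[c]$ is free. The set $N[c]$ is not a clique, as it would then be a component of $H$. So $c$ has non-adjacent neighbors $z$ and $z'$. Both have $\psi(c)$ in their lists and see it only on $c$. Likewise $c$ has $\psi(z)$ and $\psi(z')$ in its list and sees each only once. Give $z$ and $z'$ the color $\psi(c)$, and give $c$ the color $\psi(z)$. The new coloring is proper and $c$ is free in it.
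\end{proof}

\begin{lemma}\label{region}
There is a constant $A=A(k) \geq 1$ with the following property. Let $Y$ be a region of $H$, and let $\alpha$ and $\beta$ be colorings of $H$, each with a free vertex in $Y$. Consider a sequence on $H-Y$ from $\alpha$ to $\beta$ with $r(u)$ steps at each vertex $u$. It extends to a sequence on $H$ from $\alpha$ to $\beta$ with at most $A+t_v$ steps at each $v \in Y$, where $t_v \geq 0$ and
\[
\sum_{v \in Y} t_v \leq A \sum_{u \notin Y} |N(u) \cap Y|\, r(u).
\]
\end{lemma}

\begin{proof}
Distances are measured in $H[Y]$. Among the balls forming $Y$, choose a maximal family $\mathcal B$ of pairwise disjoint and non-adjacent ones, and let $U$ be its union. Every vertex of $Y$ is within distance $5$ of $U$. The set $N[c]$ in Lemma \ref{ball} has no neighbor outside its ball, so that lemma gives the following.
\begin{itemize}
\item[$(*)$] Let $U'$ be a union of warm balls of $\mathcal B$. A step in $H-U'$ at a vertex $u$ can be performed in $H$ after $O_k(1)$ steps in each of these balls that is adjacent to $u$, in such a way that they all stay warm.
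\end{itemize}

We first make all balls of $\mathcal B$ warm, starting from $\alpha$. If the first vertex of a path of length $\ell$ in $Y$ is free, then we can free its last vertex in at most $\ell$ steps, by repeatedly recoloring the last free vertex on the path. Thus at most five steps warm one ball. Let $U'$ be the union of the balls treated so far. If some ball is untreated, then, as $H[Y]$ is connected, some untreated ball $B$ is within distance $11$ of $U'$. The second vertex of a shortest path from $U'$ to $B$ has degree less than $d$ in $H-U'$, so it is free there. Hence at most ten steps in $H-U'$ warm $B$, and we perform them in $H$ by $(*)$. Treating $B$ takes $O_k(1)$ steps, all within distance $15$ of $B$. Since $H[Y]$ has maximum degree at most $d$, each vertex is recolored $O_k(1)$ times in total. We do the same for $\beta$, and may thus assume that all balls of $\mathcal B$ are warm in both colorings.

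Split $Y \setminus U$ into at most $5k$ independent sets, each at constant distance from $U$, and add them to $H-Y$ in order of decreasing distance. Each vertex has degree less than $d$ when it is added. It therefore suffices to recolor it once at the end and at most once before each step at a neighbor already present. Finally, add $U$ by $(*)$, and finish each ball by Lemma \ref{ball}(a). The number of steps at $v \in Y$ is $O_k(1+\sum r(u))$, where the sum is over the edges $uz$ with $u \notin Y$ and with $z \in Y$ within distance $5k+5$ of $v$. Each edge occurs in $O_k(1)$ of these sums.
\end{proof}

We now apply these lemmas to the whole graph.

\begin{definition}
An \emph{elimination} starts from $H=G$ and continues while $H$ has a vertex of positive slack. Each time it deletes either one vertex of positive slack, which we call \emph{single}, or a region adjacent to a vertex of positive slack, called its \emph{trigger}. The graph that remains is the \emph{core}.

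An edge that lies neither inside a deleted region nor inside the core is an \emph{arc}. It is directed from its end that is deleted first, the \emph{child}, to its other end, the \emph{parent}. We write $s_v$ for the slack of $v$ when it is deleted or, if $v$ is in the core, at the end.
\end{definition}

As $\sigma \geq 0$, the core is $d$-regular or empty. So $s_v=0$ unless $v$ is single. Slacks never decrease, so a trigger is single, and it triggers fewer than $d$ regions.

Let $\alpha$ and $\beta$ be colorings of $G$, and assume that they lie in one component of $R_L(G)$ or that the core is empty. An elimination gives a random sequence from $\alpha$ to $\beta$, as follows. First go through the deletions in order. Before a region $Y$ is deleted from $H$, recolor its trigger, if necessary, in each of the two current colorings of $H$, so that both have a free vertex in $Y$. This does not affect the core. On each component of the core, the two colorings are equal or both have a free vertex. Such a component is a region, so we can join them by Lemma \ref{region}. Now put the deleted vertices back in reverse order. For a single vertex use Lemma \ref{extend}, with fresh randomness. For a region use Lemma \ref{region}, and then add the steps of its trigger at the two ends of the sequence.

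Let $m(v)$ be the expected total number of steps at $v$. At most $2d$ of these steps are added after $v$ has been put back, and none unless $v$ is single. For a single vertex $v$, let $q(v)$ be the expected number of cheap requests for $v$ when it is put back. Then
\begin{equation}\label{eq:single}
s_v m(v) \leq 2k s_v+\sum_{u \text{ parent of } v} m(u)-q(v)/k.
\end{equation}
Let $Q(v)$ be the sum of $q$ over the set consisting of $v$, its single parents and their single parents.

\begin{definition}
Let $v$ be single. We call $(v,g)$ a \emph{saving pair} in each of the following situations.
\begin{itemize}
\item \emph{Type I.} The vertex $v$, a neighbor $u$ of $v$, and the vertices of a set $W \subseteq N(u)$ are deleted singly and consecutively, in this order. In the graph $H'$ that is left, $u$ has at most as many neighbors as $v$ has, and $g$ is one of the neighbors of $v$.
\item \emph{Type II.} The first two parents $u,u'$ of $v$ to be deleted, in this order, are single, and one of the following holds. Either $uu'$ is an edge and $g=u'$. Or $uu'$ is not an edge, $u'$ has a parent, every parent $z$ of $u$ or $u'$ has $s_z \geq 2$, and $g$ is the last of these parents to be deleted.
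\end{itemize}
\end{definition}

\begin{lemma}\label{save}
If $(v,g)$ is a saving pair, then $Q(v) \geq p^k(m(g)-2d)$.
\end{lemma}

\begin{proof}
Condition on the sequence on $H'$ for Type I, and on the sequence just after $g$ is put back for Type II. Fix a step $\tau$ of this sequence at $g$, with new color $b$. We show that, with probability at least $p^k$, either $\tau$ or a step inserted before $\tau$ as in Lemma \ref{extend}(b) is a cheap request for a vertex counted in $Q(v)$. Different steps $\tau$ give different requests, so this proves the lemma.

\emph{Case 1: $g$ is adjacent to both $v$ and $u$.} Unless $\tau$ is cheap for $u$, with probability at least $p$ the vertex $u$ leaves $b$ just before $\tau$. Since $u$ is the last parent of $v$ to be put back, these two steps are consecutive requests for $v$. So $\tau$ is cheap for $v$.

\emph{Case 2: the pair has Type I and $g$ is not adjacent to $u$.} Let $v$ have $j$ neighbors in $H'$, and let $T$ be the set of colors of $L(v)$ that appear on them neither just before nor just after $\tau$. We may assume that $|T|=k-j-1$, since otherwise $\tau$ is cheap for $v$. It is also cheap for $v$ if the color of $u$ at $\tau$ is not in $T$. Let $T'$ be the set of colors of $L(u)$ absent from the neighbors of $u$ in $H'$ at $\tau$. Then $|T'| \geq k-j$, so there is a color $c \in T' \setminus T$. Take $c=b$ if $b \in T'$.

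Suppose that $c=b$ or that $g$ has no neighbor in $W$. As the vertices of $W$ are put back, each avoids $c$ at $\tau$ with conditional probability at least $p$. This is automatic for neighbors of $g$, and follows from Lemma \ref{extend}(c) for the others. If they all avoid $c$, then $u$ has color $c$ at $\tau$ with probability at least $p$. As $|W|<d$, we are done.

Otherwise $b \notin T'$ and some $z \in W$ is adjacent to $g$. Unless $\tau$ is cheap for $z$, with probability at least $p$ the vertex $z$ leaves $b$ just before $\tau$. That step is a cheap request for $u$, because $b \notin T'$.

\emph{Case 3: the pair has Type II and $uu'$ is not an edge.} Here $g$ is put back before $u$ and $u'$. Let $z=u'$ if $u'$ is adjacent to $g$, and $z=u$ otherwise. Thus $z$ is adjacent to $g$. Let $z'$ be the other of $u,u'$. Unless $\tau$ is cheap for $z$, with conditional probability at least $p$ there is a step $\tau'$ just before $\tau$ in which $z$ leaves $b$. If $b \notin L(v)$, then $\tau'$ is cheap for $v$, so assume that $b \in L(v)$. If $b \in L(z')$, put $c=b$. If not, choose $c \in L(z') \setminus L(v)$. In the latter case we may assume that $z'$ is not adjacent to $g$, since otherwise $\tau$ is cheap for $z'$. In both cases $\tau'$ is cheap for $v$ provided that $z'$ has color $c$ at $\tau'$.

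Put the vertices back one at a time. Call $\tau$ the \emph{current step} until $z$ is put back, and $\tau'$ afterwards. The vertices put back between $g$ and $z$ have the same colors at both steps. By Lemma \ref{extend}(c), each parent of $z'$ other than $g$ avoids $c$ at the current step with conditional probability at least $p$. If $g$ is a parent of $z'$, then $c=b$ and $z'$ is put back after $z$, and $g$ does not yet have color $b$ at $\tau'$. In either case, when $z'$ is put back the current step is not a request for it. So by Lemma \ref{extend}(a) it has color $c$ with conditional probability at least $p$. We have imposed at most $(d-1)+2=k$ conditions.
\end{proof}

It remains to choose the elimination. Let $J$ be a large integer, to be fixed in terms of $k$, and put
\[
\delta=\frac{p^k}{8k^3}, \qquad M=k2^k, \qquad \theta_j=\frac{\delta}{A(2M)^{2j}} \quad (1 \leq j \leq J).
\]
Along with $H$ we maintain a \emph{weight} $w(v)$ for each vertex, initially $1$, and a \emph{threshold} $x$, initially $0$. The weight of $v$ should be thought of as the price of a step at $v$, including the steps that it causes at deleted vertices. The \emph{excess} of $v$ is
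\[
e(v)=w(v)-x\,s(v).
\]
A ball is \emph{light} if all its vertices have weight at most $x/(2A)$.

Weights change as follows. When a single vertex $v$ is deleted, we first subtract a \emph{discount} $\delta y_z$ from $w(v)$ for every saving pair $(z,v)$ of Type II; these pairs are known by then. We then set $y_v=w(v)/s(v)$ and \emph{pass} $y_v$ along each arc leaving $v$, that is, add it to the weight of the parent. When a region is deleted, we pass $x/2$ along each arc leaving it. Passing an amount $y$ along an arc changes the excess of the parent by $y-x$.

\begin{definition}
A \emph{shortcut} with parameter $\theta \in \{\theta_1,\dots,\theta_J\}$ consists of an edge $vu$ of $H$, a set $W \subseteq N_H(u) \setminus \{v\}$, and a neighbor $g$ of $v$ outside $X=\{v,u\} \cup W$, such that
\begin{itemize}
\item $s(v) \geq 1$, and every vertex of $X$ has excess at most $\theta x$;
\item $u$ has at most as many neighbors in $H-X$ as $v$ has;
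\item $e(g) \geq M\theta x$.
\end{itemize}
To \emph{take} the shortcut is to delete $v$, $u$ and the vertices of $W$ singly, in this order, passing only $(1-\delta)y_v$ from $v$ to $g$. We regard this as passing $y_v$ with a discount $\delta y_v$ for the saving pair $(v,g)$ of Type I.
\end{definition}

Our procedure repeats the following while $H$ has a vertex of positive slack.
\begin{enumerate}
\item Raise $x$ continuously, if necessary, until some vertex $v$ has $s(v) \geq 1$ and $e(v) \leq 0$.
\item If a shortcut exists, take one. Otherwise, if $v$ has a neighbor in a light ball, delete the component containing that neighbor of the subgraph induced by the union of all light balls; this is a region with trigger $v$. Otherwise delete $v$.
\end{enumerate}

We check that this is an elimination. Let $R(g)$ be the sum of $y_u$ over the single children $u$ of $g$ deleted so far. By induction on time, the discounts at $g$ total at most $R(g)/2$. Indeed, the induction hypothesis gives
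\begin{equation}\label{eq:children}
R(u) \leq 2w(u) \leq 2d\,y_u
\end{equation}
for each deleted single vertex $u$. Every vertex causes at most two discounts, one of each type, so those at $g$ total at most $2\delta(1+2d)R(g) \leq R(g)/2$. Thus all weights are at least $1$. It follows that a vertex of excess at most $x$ has non-negative slack, and so every vertex of a shortcut has positive slack when its turn comes.

Let $x_v$ be the threshold at which $v$ is deleted, with $x_v=\infty$ on the core, and let $H_t$ be the subgraph induced by $\{v : x_v>t\}$. The \emph{mass} of a deleted vertex $v$, and of each arc leaving it, is $x_v$. The mass of a set is the sum of the masses of its members. Let $\inm(v)$ be the mass of the arcs entering $v$, and let $\Gamma$ be the mass of the single vertices.

Write $e^+(v)=\max\{e(v),0\}$, and let $e^+(v)$ drop to $0$ when $v$ is deleted or the procedure ends. Excesses change continuously in step 1 and by jumps in step 2. Let $\err(v)$ be $1$, plus the total size of the upward jumps of $e(v)$, plus the total size of the downward jumps of $e^+(v)$.

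\begin{lemma}\label{account}
The following hold.
\begin{itemize}
\item[(a)] $\int_0^\infty \sigma(H_t)\,dt \leq n$ and $\sum_v \err(v) \leq (2M+2)n$.
\item[(b)] The vertices deleted in shortcuts have mass at most $kn/\theta_J$, and $y_v \leq 2x_v$ for every single vertex $v$.
\item[(c)] $|s_vx_v-\inm(v)| \leq \err(v)$ for every $v$, where $s_vx_v=0$ on the core.
\item[(d)] $\sum_v m(v)=O_k(\Gamma+n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E=\sum_v e^+(v)$, which is initially $n$. While $x$ rises all excesses are non-negative, so $e^+(v)$ has derivative $-s(v)$ and $E$ has derivative $-\sigma(H)$. Outside shortcuts at most $x$ is passed along each arc, so no excess jumps up.

Consider a shortcut with parameter $\theta$. It deletes at most $k$ vertices. By induction, the $i$th of them has excess at most $2^{i-1}\theta x$ when its turn comes, and so passes at most $x+2^{i-1}\theta x \leq 2x$. The upward jumps therefore total at most $d2^k\theta x \leq (M-1)\theta x$. The first deletion lowers $e(g)$ by at least $x-(1-\delta)(1+\theta)x \geq M\theta x$, and hence lowers $e^+(g)$ by at least $M\theta x$. So the shortcut lowers $E$ by at least $\theta x$.

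It follows that $\int \sigma(H_t)\,dt$ and the sum of $\theta x$ over all shortcuts are both at most $n$. Hence the upward jumps total at most $Mn$, and the downward jumps at most $(M+1)n$. This proves (a) and (b). The integral of $s(v)$ with respect to $x$, over the time that $v$ is present, is $s_vx_v-\inm(v)$. Since $e^+(v)$ starts at $1$ and ends at $0$, we get (c).

For (d), let $w(v)$ denote the final weight of $v$. By Lemma \ref{region}, a region $Y$ deleted at threshold $x$ satisfies
\[
\sum_{v \in Y} w(v)m(v) \leq A\sum_{v \in Y} w(v)+\frac{x}{2}\sum_{zu \text{ arc},\ z \in Y} m(u).
\]
The same holds for the core, without the last term. Add these inequalities to the inequalities \eqref{eq:single}, multiplied by $y_v$. The left side is $\sum_v w(v)m(v)$, and $w(v)$ is $1$ plus the amounts passed to $v$ minus its discounts. The amounts passed cancel, leaving
\[
\sum_v m(v) \leq \sum_{v \text{ single}} y_v\Big(2kd-\frac{q(v)}{k}\Big)+A\sum_{v \text{ not single}} w(v)+\delta\sum_{(v,g)} y_v m(g),
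\]
where the last sum is over the pairs that caused a discount. By \eqref{eq:children} we have $\sum y_vQ(v) \leq (1+2d+4d^2)\sum y_vq(v) \leq 4k^2\sum y_vq(v)$. So by Lemma \ref{save} the last term is at most
\[
2\delta\sum_{v \text{ single}} y_v\big(2d+p^{-k}Q(v)\big) \leq \sum_{v \text{ single}} y_v\Big(1+\frac{q(v)}{k}\Big).
\]
If $v$ is not single, then $w(v)$ is its final excess, so $w(v) \leq \err(v)$. Now (a) and (b) give (d).
\end{proof}

Our last lemma is the heart of the proof.

\begin{lemma}\label{mass}
If $J$ is a sufficiently large constant depending on $k$, then $\Gamma=O_k(n)$.
\end{lemma}

\begin{proof}
Call a set of deleted vertices, or of arcs, \emph{negligible} if its mass is at most $C\Gamma/J+C'n$, where $C$ depends only on $k$, and $C'$ only on $k$ and $J$. It suffices to show that the set of single vertices is negligible, as we can then take $J \geq 2C$.

The \emph{ratio} of an arc $vu$ is $x_u/x_v$. By Lemma \ref{account}(a) and (c), the arcs have total mass at most $d\Gamma+O_k(n)$. The $J$ intervals $(1+\theta_j/(2M),\,1+2M\theta_j)$ are disjoint, so for some $j$ the arcs with ratio in the $j$th interval are negligible. Put $\theta=\theta_j$ and $\eta=\theta/(2M)$. An arc is \emph{long} if its ratio is at least $1+2M\theta$. An edge is \emph{short} if it is an arc of ratio at most $1+\eta$ or lies inside a deleted region. Let $\lambda(v)$ be the number of long arcs leaving $v$.

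A deleted vertex has at most $d$ neighbors other than its children. Together with Lemma \ref{account}(c), this shows that if a vertex set $Z$ is negligible, then so are the arcs with an end in $Z$, the children of vertices of $Z$, and the vertices joined to $Z$ by a short edge.

A deleted vertex $v$ is \emph{noisy} if it is deleted in a shortcut or $\err(v)>\eta x_v$, and \emph{quiet} otherwise. The noisy vertices are negligible by Lemma \ref{account}. We need two facts about quiet vertices.
\begin{itemize}
\item[(F1)] If $v$ is quiet and is present at a threshold $x \geq x_v/(1+\eta)^6$, then $e(v) \leq \theta x$.
\item[(F2)] If $vg$ is a long arc and $g$ is quiet, then $e(g) \geq M\theta x$ as long as $v$ is present.
\end{itemize}
For (F1), note that $e(v) \leq d(x_v-x)+\err(v) \leq (7d+2)\eta x$. If (F2) fails at some moment, then $s(g) \geq 0$ from then on, and $s(g) \geq 1$ once $v$ is deleted. After that $x$ can rise only while $e(g)>0$. Hence $x_g-x_v \leq M\theta x_v+\eta x_g$, which is impossible for a long arc.

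An arc is \emph{bad} if it is neither short nor long, or has a noisy end, or has a parent that is not single, or is long and less than $1-\theta$ times its mass is passed along it. A deleted vertex is \emph{bad} if
\begin{itemize}
\item[(i)] it is noisy, or is the child of a bad arc, or is the parent of a bad arc that is not long; or
\item[(ii)] it is single and more than $d/2$ long arcs leave it; or
\item[(iii)] it is single, has fewer than $d/2$ parents, and no short arc enters it.
\end{itemize}

\begin{claim}\label{c:bad}
The bad vertices are negligible.
\end{claim}

\begin{proof}[Proof of Claim \ref{c:bad}]
Bad arcs of the first two kinds are negligible by the above, and those of the third kind by Lemma \ref{account}(c). Suppose that one deletion, at threshold $x$, removes $t \geq 1$ arcs of the fourth kind entering a quiet vertex $g$. Just before it, $e(g) \geq \max\{M\theta,t-d\}x \geq t\theta x$, by (F2) and since $s(g) \leq d-t$. So $e^+(g)$ drops by at least $t\theta x$. These arcs therefore have mass at most $\sum_g \err(g)/\theta$. Hence the bad arcs, and the vertices in (i), are negligible.

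A vertex $v$ as in (ii) lies outside $H_t$ and has more than $d/2$ neighbors in $H_t$ whenever $x_v<t<(1+2M\theta)x_v$. For fixed $t$, adding all such vertices to $H_t$ lowers $\sigma$ by at least their number. So there are at most $\sigma(H_t)$ of them. Similarly, a vertex $v$ as in (iii) lies in $H_t$ and has degree less than $d/2$ there whenever $x_v/(1+\eta)<t<x_v$. Removing all such vertices from $H_t$ shows that there are at most $\sigma(H_t)$ of them. Integrating over $t$, we see from Lemma \ref{account}(a) that both sets have mass $O(n/\eta)$.
\end{proof}

Let $P$ be the set of deleted vertices $v$ with $\lambda(v) \geq 1$ that cannot reach a bad vertex by a path of at most $d$ short edges. By Claim \ref{c:bad}, the long arcs leaving vertices outside $P$ are negligible.

\begin{claim}\label{c:isolated}
Every vertex of $P$ is single and has exactly $d/2$ parents, and all its edges are long arcs.
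\end{claim}

\begin{proof}[Proof of Claim \ref{c:isolated}]
Let $v$ be any deleted vertex that is not bad and has $\lambda(v) \geq 1$. It is single, since a region passes only $x/2$. Its parents are single too. Suppose that a short arc enters $v$ from a region deleted at threshold $x$. By (F1), just after that deletion $e(v) \leq (\theta-1/2)x$. As $v$ is quiet, $e(v)$ then stays below $-x/4$. So $y_v \leq x_v-x/(4d)<(1-\theta)x_v$, and the long arcs leaving $v$ are bad, a contradiction. Thus all short edges at $v$ lead to single vertices.

Now suppose that a vertex of $P$ has a short edge. Starting there, move along short edges for as long as this increases $\lambda$. After at most $d/2$ moves we reach a vertex $v$ that has a short edge and $1 \leq \lambda(v) \leq d/2$. Neither $v$ nor any vertex $u$ joined to it by a short edge is bad, and each such $u$ is single and satisfies $\lambda(u) \leq \lambda(v)$.

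If a short arc leaves $v$, let $u$ be its parent, and consider the moment just before $v$ is deleted. Otherwise let $u$ be the last child of $v$ to be deleted, so that $uv$ is short, and consider the moment just before $u$ is deleted. In the second case $v$ then has degree $\lambda(v)+1 \leq \lfloor d/2 \rfloor+1 \leq d-1$. So in both cases $u$ and $v$ are present and $s(v) \geq 1$.

Let $W$ be the set of present vertices, other than $v$, that are joined to $u$ by a short edge, and let $X=\{v,u\} \cup W$. As $u$ is not bad, every $z \in X$ is quiet. Also $x_z \leq (1+\eta)^2x$, so $e(z) \leq \theta x$ by (F1). The neighbors of $u$ in $H-X$ are its $\lambda(u)$ parents along long arcs. The neighbors of $v$ in $H-X$ include its $\lambda(v)$ parents along long arcs, and by (F2) these have excess at least $M\theta x$. So a shortcut exists at this moment. But the procedure did not take one, since $u$ and $v$ are quiet. This is a contradiction.

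Hence all edges at a vertex of $P$ are long arcs. As (ii) and (iii) fail, it has exactly $d/2$ parents.
\end{proof}

\begin{claim}\label{c:long}
The long arcs are negligible.
\end{claim}

\begin{proof}[Proof of Claim \ref{c:long}]
It suffices to show that $P$ is negligible. We may assume that $P \neq \emptyset$, so $d$ is even and $s_v=d/2 \geq 2$ for $v \in P$. Let $\Pi$ be the mass of $P$. The long arcs consist of a negligible set together with the arcs leaving vertices of $P$, which have mass $d\Pi/2$. The arcs entering vertices of $P$ are long, and have mass at least $d\Pi/2-O_k(n)$ by Lemma \ref{account}(c). So the long arcs entering vertices outside $P$ are negligible.

It follows that the vertices of $P$ with a parent outside $P$ are negligible, and so are their children. Remove both sets from $P$, and let $P'$ be what is left, with mass $\Pi'$. Each $v \in P'$ belongs to a saving pair $(v,g)$ of Type II with $g \in P$, and causes a discount $\delta y_v \geq \delta x_v/2$ when $g$ is deleted. On the other hand, each $g \in P$ has $e(g) \leq 0$ just before these discounts are made, and $y_g \geq (1-\theta)x_g$ as $g$ is not bad. So the discounts made at the deletion of $g$ total at most $d\theta x_g$. Hence $\delta\Pi'/2 \leq d\theta\Pi \leq \delta\Pi/4$. This gives $\Pi \leq 2(\Pi-\Pi')$, so $P$ is negligible.
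\end{proof}

Let $Z$ consist of the bad vertices, the children of long arcs, and the deleted vertices $u$ entered by long arcs of total mass at least $x_u/(8A)$. By Claims \ref{c:bad} and \ref{c:long}, $Z$ is negligible. To finish, we show that every single vertex can reach $Z$ by a path of at most three short edges.

Suppose that a single vertex $v$ cannot. Consider the last moment at which the threshold is $x=x_v/(1+\eta)^4$. Then $H=H_x$, and every vertex of positive slack has positive excess. Let $u$ be within two short edges of $v$, so that $(1+\eta)^2x \leq x_u \leq (1+\eta)^6x$. As $u \notin Z$, each edge at $u$ is short or is a long arc entering $u$. The other ends of the former are present, and those of the latter have been deleted. Since $1 \leq \err(u) \leq \eta x_u$, Lemma \ref{account}(b) gives
\[
w(u) \leq \eta x_u+\frac{2x_u}{8A} \leq \frac{x}{2A}.
\]
So $u$ cannot have positive slack, and by (F1) it cannot have negative slack. Thus $v$ is the center of a light ball.

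No vertex in or adjacent to this ball is ever deleted in a shortcut, as those now present are all quiet. Outside shortcuts, a single vertex is not in or adjacent to a light ball when it is deleted. A deleted region either contains a given light ball, or is disjoint from it and not adjacent to it. So our ball remains a light ball until it is deleted as part of a region or the procedure ends. This contradicts the assumption that $v$ is single.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $J$ as in Lemma \ref{mass} and run the procedure. If $\alpha$ and $\beta$ lie in one component of $R_L(G)$, we obtain a random sequence from $\alpha$ to $\beta$ of expected length $\sum_v m(v)$. By Lemmas \ref{account}(d) and \ref{mass}, this is $O_k(n)$. If $G$ has no $(k-1)$-regular subgraph, then the core is empty and the construction applies to any two colorings.
\end{proof}

Finally, we show that the bound on the maximum average degree cannot be raised.

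\begin{proposition}\label{sharp}
For every $k \geq 4$ and $\epsilon>0$, there are graphs $G$ with arbitrarily many vertices, $n$ say, such that $\mad(G) \leq k-1+\epsilon$ and some component of $R_k(G)$ has diameter $\Omega_{k,\epsilon}(n^2)$.
\end{proposition}

\begin{proof}
Take $N \geq \max\{2,1/\epsilon\}$ properly colored copies of $K_k$, arranged cyclically. In each, delete the edge between the vertices of colors $1$ and $2$, and join the vertex of color $1$ to the vertex of color $2$ in the next copy. The resulting graph $F$ is connected and $(k-1)$-regular, and has no free vertex. Now take a path $P_\ell$ on $\ell$ vertices. For each of its vertices $v$ and each color $c \in \{4,\dots,k\}$, join $v$ to a vertex of color $c$ in a new copy of $F$.

The vertices of the path have degree at most $k-1$. In any subgraph, the vertices from one copy of $F$ have average degree at most $k-1$, unless the whole copy is present, in which case their average degree is at most $k-1+1/(kN)$. So $\mad(G) \leq k-1+\epsilon$. The copies of $F$ can never be recolored, so $R_k(G)$ has a component isomorphic to $R_3(P_\ell)$. This has diameter $\Omega(\ell^2)$ by \cite{BJLPP}, and $\ell=\Omega_{k,\epsilon}(n)$.
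\end{proof}

\end{document}
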